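\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{geometry}
\usepackage{enumitem}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{rem}[thm]{Remark}

\let\eps=\varepsilon
\let\theta=\vartheta
\let\rho=\varrho
\let\phi=\varphi
\newcommand{\EE}{\mathbb{E}}
\newcommand{\KL}[2]{D(#1\,\|\,#2)}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title[Counting arbitrary graphs]{Counting arbitrary graphs in locally dense graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that for every $d\in(0,1)$ there is a constant $c>0$ with the following property.
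For every graph $H$ and sufficiently small $\eps>0$, the homomorphism density of $H$ in any
large $(\eps,d)$-dense graph is at least $c^{v(H)}d^{e(H)}$. Thus the conjecture of
{\sc Kohayakawa}, {\sc Nagle}, {\sc R\"odl}, and {\sc Schacht} holds for all graphs up to an
error of $O_d(v(H))$ in the exponent, and this exponent is asymptotically sharp as the
average degree of $H$ grows.

We also show that for $H$ of large average degree the conjectured inequality itself holds,
with an exponential surplus, unless the host graph is nearly quasirandom.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

For graphs $H$ and $G$, let $t(H,G)$ be the probability that a random map from $V(H)$
to~$V(G)$ is a homomorphism, and write $v(H)$ and $e(H)$ for the numbers of vertices and
edges of $H$. If all large vertex sets of $G$ have edge density close to $d$, then $t(H,G)$
is close to $d^{e(H)}$; see {\sc Chung}, {\sc Graham}, and {\sc Wilson}~\cite{CGW}. In
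Ramsey theory one often has only the lower bound on these densities. This leads to the
following notion, in which $e(X)$ is the number of edges inside $X$.

\begin{dfn}
For $\eps,d\in(0,1)$, a graph $G$ is {\it $(\eps,d)$-dense} if $e(X)\ge\frac d2|X|^2$ holds
whenever $X\subseteq V(G)$ and $|X|\ge\eps|V(G)|$.
\end{dfn}

{\sc Kohayakawa}, {\sc Nagle}, {\sc R\"odl}, and {\sc Schacht}~\cite{KNRS} asked whether the
random graph has asymptotically the fewest copies of $H$ among all such graphs. The
affirmative answer has become known as the KNRS conjecture.

\begin{conj}\label{conj}
Given a graph $H$, $d\in(0,1)$, and $\delta>0$, there is an $\eps>0$ such that all
sufficiently large $(\eps,d)$-dense graphs $G$ satisfy $t(H,G)\ge d^{e(H)}-\delta$.
\end{conj}

The conjecture has been verified for one family of graphs at a time. Complete multipartite
graphs were treated in~\cite{KNRS}, odd cycles by {\sc Reiher}~\cite{Reiher}, and unicyclic
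graphs and certain tree-like graphs by {\sc J.~Lee}~\cite{JLee}. Gluing operations and
subdivisions were studied by {\sc Brada\v{c}}, {\sc Sudakov}, and
{\sc Wigderson}~\cite{BSW} and by {\sc Chen}, {\sc Lin}, and {\sc Ma}~\cite{CLM}. Recent
additions are cographs, due to {\sc H.~Lee}~\cite{HLee}, and generalised theta graphs and
some chordal graphs, due to {\sc Li}~\cite{Li}. The conjecture also holds for every
bipartite graph satisfying {\sc Sidorenko}'s conjecture, but a counterexample to the latter
has been announced~\cite{OpenAI}.

Much less is known about arbitrary graphs $H$. The case of cliques yields the exponent
$\binom{v(H)}2$ in place of $e(H)$. In~\cite{JLee} there is a bound in which $e(H)$ is
multiplied by a factor depending on the tree-width, and {\sc Zhao}~\cite{Zhao} studied an
$L^p$-relaxation of the problem. For bipartite $H$ the situation is better:
{\sc Conlon}, {\sc Fox}, and {\sc Sudakov}~\cite{CFS} proved an approximate version of
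{\sc Sidorenko}'s conjecture, which gives the lower bound $d^{e(H)+v(H)}$. Our main result
is an estimate of this form for all graphs.

\begin{thm}\label{thm:main}
Let $d\in(0,1)$ and $c=\exp(-1200\,d^{-4})$. For every graph $H$ there is an $\eps>0$ such
that all sufficiently large $(\eps,d)$-dense graphs $G$ satisfy
\[
	t(H,G)\ge c^{\,v(H)}\,d^{\,e(H)}\,.
\]
\end{thm}

The constant $c$ does not depend on $H$. For fixed $d$ we therefore have
\[
	t(H,G)\ge d^{(1+o(1))e(H)}
\]
along any sequence of graphs $H$ whose average degree tends to infinity, with no assumption
on their structure. Random graphs $G$ show that this exponent is asymptotically best possible.

Theorem~\ref{thm:main} does not settle Conjecture~\ref{conj}, but the order of its error
term cannot be improved without doing so. Indeed, if the conjecture fails for some $H$ and
$d$, then disjoint unions of copies of $H$ show that for this $d$ the factor $c^{v(H)}$
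cannot be replaced by $\exp(-o(v(H)))$.

For graphs of large average degree we can remove the error term, provided that the host is
not too close to a random graph. Call $G$ {\it $(\gamma,d)$-quasirandom} if
$\bigl|e(X)-\frac d2|X|^2\bigr|\le\gamma|V(G)|^2$ for all $X\subseteq V(G)$.

\begin{thm}\label{thm:stab}
For all $d,\gamma\in(0,1)$ there is an $\eta>0$ with the following property. If
$e(H)\ge v(H)/\eta$, then there is an $\eps>0$ such that every sufficiently large
$(\eps,d)$-dense graph $G$ is $(\gamma,d)$-quasirandom or satisfies
\[
	t(H,G)\ge(d+\eta)^{e(H)}\,.
\]
\end{thm}

This is an approximate form of the KNRS-forcing conjecture of~\cite{BSW}, which predicts
that, unless $H$ is a forest, only quasirandom graphs come close to equality in
Conjecture~\ref{conj}.

In Section~\ref{sec:matrices} we pass from graphs to matrices and prove the main lemma.
Local density is a lower bound on {\it arithmetic} means of the entries. We show that it
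implies almost the same bound on a {\it geometric} mean, once the weights of the vertices
have been changed at a controlled cost in entropy. Sections~\ref{sec:main}
and~\ref{sec:stab} deduce the two theorems.

We use two known results. The first is due to {\sc Reiher}~\cite[Lemma~2.1]{Reiher}.

\begin{lemma}\label{lem:reiher}
If $G$ is $(\eps,d)$-dense with $N$ vertices, and $f\colon V(G)\to[0,1]$ has total sum
$\lambda\ge\eps N$, then $\sum_{xy\in E(G)}f(x)f(y)\ge\frac d2\lambda^2-N$.
\end{lemma}

The second combines the weak regularity lemma of {\sc Frieze} and {\sc Kannan}~\cite{FK}
with the counting lemma; see~\cite[Chapters~9 and~10]{Lov}. Let $e(X,Y)$ count the ordered
pairs in $X\times Y$ that form edges. For a finite set $\Omega$, a symmetric matrix
$A\colon\Omega^2\to[0,1]$, and a probability distribution $\mu$ on $\Omega$, put
\[
	t(H,A,\mu)=\sum_{x\in\Omega^{V(H)}}\ \prod_{v\in V(H)}\mu(x_v)\prod_{uv\in E(H)}A(x_u,x_v)\,.
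\]

\begin{lemma}\label{lem:FK}
For every $\zeta>0$ there is an $M$ such that each graph $G$ on $N\ge M$ vertices has a
vertex partition $V_1\cup\dots\cup V_k$ with $k\le M$, into classes whose sizes differ by
at most one, for which the matrix $A(i,j)=e(V_i,V_j)/(|V_i||V_j|)$ satisfies
\begin{equation}\label{eq:cut}
	\Bigl|e(X,Y)-\sum_{i,j}A(i,j)\,|X\cap V_i|\,|Y\cap V_j|\Bigr|\le\zeta N^2
	\quad\text{for all }X,Y\subseteq V(G)\,.
\end{equation}
Moreover, if any symmetric matrix $A$ with entries in $[0,1]$ satisfies~\eqref{eq:cut} and
$\mu(i)=|V_i|/N$, then $|t(H,G)-t(H,A,\mu)|\le\zeta e(H)$ for all graphs $H$.
\end{lemma}

\section{Dense matrices}\label{sec:matrices}

Logarithms are natural, and a {\it distribution} is a probability distribution on a finite
set~$\Omega$. For a symmetric matrix $F$ on $\Omega$ we write
\[
	F(x,\nu)=\sum_y\nu(y)F(x,y)\qquad\text{and}\qquad F(\nu',\nu)=\sum_x\nu'(x)F(x,\nu)\,.
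\]
If $\supp\nu\subseteq\supp\mu$, then
$\KL\nu\mu=\sum_x\nu(x)\log\frac{\nu(x)}{\mu(x)}\ge0$ is the relative entropy. The
distribution $\mu$ conditioned on a set $S$ is denoted by $\mu_S$. For
$\supp\nu\subseteq S$ we have $\KL\nu\mu=\KL\nu{\mu_S}-\log\mu(S)$.

\begin{dfn}
A symmetric matrix $A\colon\Omega^2\to[0,1]$ is {\it $q$-dense on} a nonempty set
$S\subseteq\Omega$ if $A(\nu,\nu)\ge q$ for every distribution $\nu$ with
$\supp\nu\subseteq S$. If $S=\Omega$ we simply call it {\it $q$-dense}.
\end{dfn}

In this situation necessarily $q\le1$. The definition says that subtracting $q$ from all
entries leaves a copositive matrix, which is the point of view taken in~\cite{BSW}. The
following reduction is routine.

\begin{lemma}\label{lem:reduce}
For all $d,\zeta\in(0,1)$ there is an $\eps>0$ such that for every sufficiently large
$(\eps,d)$-dense graph $G$ there are a $d$-dense matrix $A$ and a distribution $\mu$ with
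the following properties.
\begin{enumerate}[label=\rm(\alph*)]
\item $|t(H,G)-t(H,A,\mu)|\le\zeta e(H)$ for all graphs $H$.
\item If $\gamma\ge\zeta$ and $G$ is not $(\gamma,d)$-quasirandom, then
$\sum_{x,y}\mu(x)\mu(y)|A(x,y)-d|\ge\gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:FK} with $\zeta/2$, call the resulting matrix $A_0$, and put
$\eps=1/(2M)$. All classes have at least $\eps N$ vertices. Given a distribution $\nu$ on
the classes, let $f$ take the value $\eps N\nu(i)/|V_i|\le1$ on $V_i$.
Lemma~\ref{lem:reiher} yields $A_0(\nu,\nu)\ge d-2/(\eps^2N)$, which is at least
$d-(1-d)\zeta/2$ for large $N$. Hence the matrix with entries
$A(i,j)=(1-\zeta/2)A_0(i,j)+\zeta/2$ is $d$-dense. It satisfies~\eqref{eq:cut}, and so~(a)
holds. For~(b), apply~\eqref{eq:cut} with $Y=X$ to a set with
$\bigl|2e(X)-d|X|^2\bigr|>2\gamma N^2$.
\end{proof}

From now on $d\in(0,1]$, and $A$ is a $d$-dense matrix on $\Omega$. We put
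\[
	\tilde A(x,y)=\max\{A(x,y),d/2\}\,,\qquad L(x,y)=\log\tilde A(x,y)\,,
\]
and we collect the small entries in the sets
\[
	B(x)=\{y\in\Omega\colon A(x,y)<d/2\}\,.
\]
Since $\log(2/d)\le1/d$, all entries of $L$ lie in $[-1/d,0]$.

The next lemma is the heart of the paper. Its error term does not depend on $\Delta$, which
will be a ratio of edges to vertices. The proof runs the usual induction for counting
cliques, but with edge weights that favour {\it small} entries of $A$. If all geometric
means were too small, this would produce a large set of points violating the density
assumption.

\begin{lemma}\label{lem:geo}
Let $\mu$ be a distribution such that $A$ is $q$-dense on $S=\supp\mu$, where $q\ge d$. For
every real $\Delta\ge0$ there is a distribution $\nu$ with $\supp\nu\subseteq S$ and
\[
	\Delta L(\nu,\nu)-\KL\nu\mu\ge\Delta\log q-4d^{-2}\,.
\]
\end{lemma}

\begin{proof}
1. For $\Delta=0$ take $\nu=\mu$. Assume that $\Delta>0$, write $\kappa=d/2$, and let
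$\Gamma(\nu)=\exp L(\nu,\nu)\in[\kappa,1]$ be the geometric mean of $\tilde A$ with respect
to $\nu$. Put
\[
	\theta=\max\Bigl\{\Gamma(\nu)-\frac{\KL\nu\mu}\Delta\colon\supp\nu\subseteq S\Bigr\}\,.
\]
We are going to show that
\begin{equation}\label{eq:theta}
	\theta\ge q-\frac1{\kappa\Delta}\,.
\end{equation}
Consider the matrix $K(x,y)=\exp\bigl((q-\tilde A(x,y))/\kappa\bigr)$. The function
$z\mapsto\exp\bigl((q-\exp z)/\kappa\bigr)$ is convex for $z\ge\log\kappa$ and maps $L(x,y)$
to $K(x,y)$. So by Jensen's inequality every distribution $\nu$ on $S$ satisfies
\begin{equation}\label{eq:K}
	\log K(\nu,\nu)\ge\frac{q-\Gamma(\nu)}\kappa
	\ge\frac1\kappa\Bigl(q-\theta-\frac{\KL\nu\mu}\Delta\Bigr)\,.
\end{equation}

\medskip

2. For $s\ge0$ and $X=(x_1,\dots,x_s)\in S^s$ define
\[
	w(X)=\prod_i\mu(x_i)\prod_{i<j}K(x_i,x_j)\qquad\text{and}\qquad
	\rho(X)=\sum_y\mu(y)\prod_iK(x_i,y)\,,
\]
and let $\nu_X$ be the distribution given by $\nu_X(y)=\mu(y)\prod_iK(x_i,y)/\rho(X)$. Put
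\[
	Z_s=\sum_{X\in S^s}w(X)\qquad\text{and}\qquad h_s=\frac1\kappa+\log\frac{Z_s}{Z_{s+1}}\,.
\]
We have $Z_0=Z_1=1$ and thus $h_0=1/\kappa$.

Fix $s\ge0$, and choose $(x_1,\dots,x_{s+1})\in S^{s+1}$ at random with probability
proportional to its weight $w$. The law of this sequence is invariant under permutations of
the coordinates. Its initial part $X=(x_1,\dots,x_s)$ has law $w(X)\rho(X)/Z_{s+1}$, and
given $X$ the last point has law $\nu_X$. Consequently
\[
	\EE\,\frac1{\rho(X)}=\frac{Z_s}{Z_{s+1}}\qquad\text{and}\qquad
	\EE\,\rho(X)K(\nu_X,\nu_X)=\frac{Z_{s+2}}{Z_{s+1}}\,.
\]
By Jensen's inequality these identities imply
\begin{equation}\label{eq:rho}
	\EE\log\rho(X)\ge\frac1\kappa-h_s
\end{equation}
and
\begin{equation}\label{eq:step}
	\frac1\kappa-h_{s+1}\ge\EE\log\rho(X)+\EE\log K(\nu_X,\nu_X)\,.
\end{equation}

\medskip

3. Here we use the density of $A$. Applied to the empirical distribution of
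$x_1,\dots,x_{s+1}$, it gives
\[
	\sum_{i\ne j}\tilde A(x_i,x_j)\ge(s+1)^2q-(s+1)\,,
\]
because the diagonal entries are at most $1$. By symmetry it follows that
\[
	\EE\sum_{i\le s}\tilde A(x_i,x_{s+1})\ge(s+1)q-1\ge sq-1\,.
\]
Together with the definition of $\nu_X$ and~\eqref{eq:rho}, this yields
\begin{equation}\label{eq:depth}
	0\le\EE\,\KL{\nu_X}\mu
	=\frac1\kappa\,\EE\sum_{i\le s}\bigl(q-\tilde A(x_i,x_{s+1})\bigr)-\EE\log\rho(X)\le h_s\,.
\end{equation}

\medskip

4. Inserting~\eqref{eq:K}, \eqref{eq:rho}, and~\eqref{eq:depth} into~\eqref{eq:step}, we
obtain
\[
	h_{s+1}\le h_s-\frac1\kappa\Bigl(q-\theta-\frac{h_s}\Delta\Bigr)
\]
for all $s\ge0$. Suppose that~\eqref{eq:theta} fails, so that
$\delta=q-\theta-1/(\kappa\Delta)$ is positive. Since $h_0=1/\kappa$, induction shows that
$h_s\le(1-s\delta)/\kappa$ for all $s$. But $h_s\ge0$ by~\eqref{eq:depth}. This
contradiction proves~\eqref{eq:theta}.

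\medskip

5. Let $\nu$ attain the maximum defining $\theta$. Then
$\Delta(\Gamma(\nu)-q)-\KL\nu\mu\ge-1/\kappa$. On $[\kappa,1]$ the derivative of the
logarithm lies between $1$ and $1/\kappa$, and hence
\[
	L(\nu,\nu)-\log q=b\,(\Gamma(\nu)-q)\qquad\text{for some }b\in[1,1/\kappa]\,.
\]
As $\KL\nu\mu\ge0$, we conclude that
\[
	\Delta\bigl(L(\nu,\nu)-\log q\bigr)-\KL\nu\mu
	\ge b\,\bigl(\Delta(\Gamma(\nu)-q)-\KL\nu\mu\bigr)\ge-\kappa^{-2}\,.\qedhere
\]
\end{proof}

If all entries of $A$ are at least $d/2$, then Lemma~\ref{lem:geo} with $\Delta=e(H)/v(H)$
and Jensen's inequality already give $t(H,A,\mu)\ge d^{e(H)}\exp(-4d^{-2}v(H))$. The
remaining work concerns the small entries, which may well be zero.

We start with a weighted form of the fact that the non-neighbourhood of a vertex has smaller
independence number than the whole graph. By the theorem of {\sc Motzkin} and
{\sc Straus}~\cite{MS}, the number $1/q$ plays the role of the independence number.

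\begin{lemma}\label{lem:inc}
Let $A$ be $q$-dense on $S$, let $x\in S$, and let $\xi>0$. Then $A$ is $(q+\xi^2)$-dense on
every nonempty subset of $\{y\in S\colon A(x,y)\le q-\xi\}$.
\end{lemma}

\begin{proof}
Let $\nu$ be a distribution on this set. Add mass $\xi$ at $x$ and normalise. The density
of $A$ on $S$ gives $q(1+\xi)^2\le A(\nu,\nu)+2\xi(q-\xi)+\xi^2$, whence
$A(\nu,\nu)\ge q+\xi^2$.
\end{proof}

We can now arrange that small entries are rare. The additional parameter $\Delta^*$ below
accounts for edges that will be dealt with later.

\begin{lemma}\label{lem:stage}
Let $\mu$ be a distribution such that $A$ is $q$-dense on $\supp\mu$, where $q\ge d$. Let
$\Delta,\Delta^*\ge0$ and $\sigma\in(0,1]$, and put
\[
	\lambda=80d^{-4}+\frac5d\max\Bigl\{0,\ \log\frac1\sigma-\frac d{10}(\Delta+\Delta^*)\Bigr\}\,.
\]
Then there are a real $q^*\ge q$ and a distribution $\nu$ with support
$S\subseteq\supp\mu$ such that
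\begin{enumerate}[label=\rm(\alph*)]
\item $A$ is $q^*$-dense on $S$,
\item $\nu(B(x))\le\sigma$ for all $x\in S$, and
\item $\Delta L(\nu,\nu)+\Delta^*\log q^*-\KL\nu\mu\ge(\Delta+\Delta^*)\log q-\lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. Put $s=\log(1/\sigma)+d\Delta/10$, $S_0=\supp\mu$, and $q_0=q$. As long as some
$x\in S_i$ satisfies $\mu(B(x)\cap S_i)>\exp(-s)\mu(S_i)$, define
\[
	S_{i+1}=B(x)\cap S_i\qquad\text{and}\qquad q_{i+1}=q_i+q_i^2/4\,.
\]
Lemma~\ref{lem:inc} with $\xi=q_i/2$ shows inductively that $A$ is $q_i$-dense on $S_i$. In
particular $q_i\le1$, and so
\[
	\frac1{q_i}-\frac1{q_{i+1}}=\frac1{4+q_i}\ge\frac15\qquad\text{and}\qquad
	\log\frac{q_{i+1}}{q_i}\ge\frac{q_i}{4+q_i}\ge\frac d5\,.
\]
The process therefore stops after $r\le5/d$ steps. With $S=S_r$ and $q^*=q_r$ we have~(a),
as well as
\begin{equation}\label{eq:process}
	\log q^*\ge\log q+\frac{rd}5\,,\qquad\mu(S)\ge\exp(-rs)\,,
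\end{equation}
and $\mu_S(B(x))\le\exp(-s)$ for all $x\in S$.

\medskip

2. Put $\Delta'=d^2\Delta/20$, and let $\nu$ maximise $\Delta'L(\nu,\nu)-\KL\nu{\mu_S}$
among the distributions on $S$. Since the derivative of $z\log z$ tends to $-\infty$ at $0$,
the support of $\nu$ is all of $S$. By the Lagrange condition, $\nu(x)/\mu_S(x)$ is
proportional to $\exp(2\Delta'L(x,\nu))$ on $S$. The entries of $L$ lie in an interval of
length $1/d$, and hence
\[
	\nu(x)\le\exp(2\Delta'/d)\,\mu_S(x)=\exp(d\Delta/10)\,\mu_S(x)
\]
for all $x$. By the choice of $s$ this implies~(b).

\medskip

3. Lemma~\ref{lem:geo} and the maximality of $\nu$ give
$\Delta'(L(\nu,\nu)-\log q^*)-\KL\nu{\mu_S}\ge-4d^{-2}$. Multiplying by $20d^{-2}\ge1$ and
using $\KL\nu{\mu_S}\ge0$, we get
\[
	\Delta\bigl(L(\nu,\nu)-\log q^*\bigr)-\KL\nu{\mu_S}\ge-80d^{-4}\,.
\]
In view of~\eqref{eq:process}, the left side of~(c) is thus at least
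\[
	(\Delta+\Delta^*)\log q-80d^{-4}-r\Bigl(s-\frac d5(\Delta+\Delta^*)\Bigr)\,.
\]
The last bracket is at most $\log(1/\sigma)-d(\Delta+\Delta^*)/10$, and $r\le5/d$. This
proves~(c).
\end{proof}

\section{The proof of Theorem~\ref{thm:main}}\label{sec:main}

The following lemma is the standard mean-field lower bound for a partition function,
combined with a random greedy embedding that avoids the small entries.

\begin{lemma}\label{lem:sample}
Let $F$ be a graph on $\{1,\dots,n\}$, and let $\tau\in(0,1/2]$. For every vertex $v$ let
$\mu_v$ and $\nu_v$ be distributions with $\supp\nu_v\subseteq\supp\mu_v$. Suppose that
$\nu_v(B(x))\le\tau/\deg(v)$ whenever $uv\in E(F)$, $u<v$, and $x\in\supp\nu_u$. If
\[
	\Lambda=\sum_v\KL{\nu_v}{\mu_v}-\sum_{uv\in E(F)}L(\nu_u,\nu_v)\,,
\]
then
\[
	\sum_{x\in\Omega^n}\ \prod_v\mu_v(x_v)\prod_{uv\in E(F)}A(x_u,x_v)
	\ge\exp\bigl(-(1+6\tau)\Lambda-5n\bigr)\,.
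\]
\end{lemma}

\begin{proof}
Choose $x_1,\dots,x_n$ in this order. The point $x_v$ is drawn from $\nu_v$ conditioned on
avoiding $B(x_u)$ for all neighbours $u<v$ of $v$. The avoided set has $\nu_v$-measure at
most $\tau$. So, whatever the earlier choices were, $x_v$ equals a given point $y$ with
probability at most $\nu_v(y)/(1-\tau)$. In particular, the law $Q$ of $x=(x_1,\dots,x_n)$
satisfies $Q(x)\le(1-\tau)^{-n}\prod_v\nu_v(x_v)$.

By construction $\log A(x_u,x_v)=L(x_u,x_v)$ on all edges. If $T$ denotes the sum to be
estimated, then Jensen's inequality gives
\begin{align*}
	\log T&\ge\EE\log\frac{\prod_v\mu_v(x_v)\prod_{uv\in E(F)}A(x_u,x_v)}{Q(x)}\\
	&\ge\sum_{uv\in E(F)}\EE\,L(x_u,x_v)-\sum_v\EE\log\frac{\nu_v(x_v)}{\mu_v(x_v)}-n\log2\,.
\end{align*}
The law of $(x_u,x_v)$ is pointwise at most $(1-\tau)^{-2}$ times the product of $\nu_u$ and
$\nu_v$. As $L\le0$, we have $\EE\,L(x_u,x_v)\ge(1-\tau)^{-2}L(\nu_u,\nu_v)$. Further, the
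negative terms of the sum defining $\KL{\nu_v}{\mu_v}$ add up to at least $-1$, because
$z\log(z'/z)\le z'$. Hence its positive terms add up to at most $\KL{\nu_v}{\mu_v}+1$, and
\[
	\EE\log\frac{\nu_v(x_v)}{\mu_v(x_v)}\le\frac{\KL{\nu_v}{\mu_v}+1}{1-\tau}\,.
\]
Altogether $\log T\ge-(1-\tau)^{-2}(\Lambda+n)-n$. It remains to observe that
$\Lambda\ge0$ and $(1-\tau)^{-2}\le1+6\tau\le4$.
\end{proof}

We come to the matrix form of the main theorem. Vertices of large degree need distributions
in which small entries are very rare. This is expensive, but there are few such vertices,
so we use a nested sequence of distributions, one for each range of degrees.

\begin{prop}\label{prop:main}
If $d\in(0,1]$ and $A$ is $d$-dense, then every distribution $\mu$ and every graph $H$
satisfy
\[
	t(H,A,\mu)\ge d^{e(H)}\exp\bigl(-1100\,d^{-4}v(H)\bigr)\,.
\]
\end{prop}

\begin{proof}
1. We may assume that $\supp\mu=\Omega$ and $n=v(H)\ge1$. Write $m=e(H)$ and $a=m/n+2$. Let
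$R_0=V(H)$, and for $j\ge1$ let $R_j$ be the set of vertices of degree more than $2^ja^2$.
Let $J$ be the largest index with $R_J\ne\varnothing$. Put $V_j=R_j\setminus R_{j+1}$ and
$n_j=|R_j|$, and let $m_j$ be the number of edges inside $R_j$. For $j\ge1$ we have
\begin{equation}\label{eq:nj}
	n_j\le\frac{2m}{2^ja^2}\le\frac{2^{1-j}n}a\,.
\end{equation}
Finally, set $\sigma_j=2^{-j-1}a^{-3}$, so that $\sigma_j\deg(v)\le1/a$ for all $v\in V_j$.

\medskip

2. Starting from $S_{-1}=\Omega$ and $q_{-1}=d$, we construct for $j=0,\dots,J$ a
distribution $\pi_j$ with support $S_j\subseteq S_{j-1}$ and a real $q_j\ge q_{j-1}$ such
that $A$ is $q_j$-dense on $S_j$ and
\begin{equation}\label{eq:rare}
	\pi_j(B(x))\le\sigma_j\qquad\text{for all }x\in S_j\,.
\end{equation}

Suppose that $0\le j\le J+1$ and that $\pi_0,\dots,\pi_{j-1}$ have been chosen. Given a
distribution $\pi$ on $S_{j-1}$, assign $\nu_v=\pi_i$ to all $v\in V_i$ with $i<j$, and
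assign $\nu_v=\pi$ to all $v\in R_j$. Define
\[
	\Psi_j(\pi)=\sum_{\substack{uv\in E(H)\\ \{u,v\}\not\subseteq R_j}}L(\nu_u,\nu_v)
	-\sum_{v\in V(H)}\KL{\nu_v}\mu\,,
\]
and let $M_j$ be the maximum of $\Psi_j$. Clearly $M_0=0$.

Now let $j\le J$. The edges inside $R_j$ are left out of $\Psi_j$, so there is a function
$\phi$ for which $\Psi_j(\pi)$ equals $\sum_x\pi(x)\phi(x)-n_j\KL\pi\mu$ up to an additive
constant. If $\mu_j$ is the distribution on $S_{j-1}$ proportional to
$\mu\exp(\phi/n_j)$, this says that
\begin{equation}\label{eq:Psi}
	\Psi_j(\pi)=M_j-n_j\KL\pi{\mu_j}\,.
\end{equation}
Apply Lemma~\ref{lem:stage} to $\mu_j$ with
\[
	q=q_{j-1}\,,\qquad\Delta=\frac{m_j-m_{j+1}}{n_j}\,,\qquad\Delta^*=\frac{m_{j+1}}{n_j}\,,
	\qquad\sigma=\sigma_j\,.
\]
Let $\pi_j$ and $q_j$ be the resulting distribution and real number, and let $\lambda_j$ be
the corresponding value of $\lambda$. Then $A$ is $q_j$-dense on $S_j=\supp\pi_j$,
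and~\eqref{eq:rare} holds. Moreover,
\[
	M_{j+1}\ge\Psi_{j+1}(\pi_j)=\Psi_j(\pi_j)+(m_j-m_{j+1})L(\pi_j,\pi_j)\,.
\]
Together with~\eqref{eq:Psi} and Lemma~\ref{lem:stage}(c), this shows that
\begin{equation}\label{eq:telescope}
	M_{j+1}+m_{j+1}\log q_j\ge M_j+m_j\log q_{j-1}-n_j\lambda_j\,.
\end{equation}

\medskip

3. We estimate the losses. From $\log a\le\log(30/d)+ad/30-1$ we get
\[
	\log\frac1{\sigma_0}-\frac d{10}\cdot\frac mn=\log2+3\log a-\frac{d(a-2)}{10}
	\le3\log\frac{30}d\le\frac{11}d\,,
\]
and thus $\lambda_0\le135d^{-4}$. For $j\ge1$, the inequality $a\ge2$ implies
$\log(1/\sigma_j)\le(j+4)a/2$, and hence $\lambda_j\le(50+5j/2)\,a\,d^{-4}$.
By~\eqref{eq:nj} it follows that
\[
	\sum_{j=0}^Jn_j\lambda_j
	\le d^{-4}n\Bigl(135+\sum_{j\ge1}2^{1-j}\bigl(50+\tfrac52j\bigr)\Bigr)=245\,d^{-4}n\,.
\]

\medskip

4. Put $\nu_v=\pi_j$ for $v\in V_j$, and $\mu_v=\mu$ for all $v$. Since $R_{J+1}$ is empty,
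the quantity $\Lambda$ of Lemma~\ref{lem:sample} for the graph $H$ equals $-M_{J+1}$.
Summing~\eqref{eq:telescope} over $j$, we obtain
\[
	\Lambda\le m\log(1/d)+245\,d^{-4}n\,.
\]
Order the vertices so that $V_J$ comes first, then $V_{J-1}$, and so on. If $v\in V_j$ and
$u$ precedes $v$, then $\supp\nu_u\subseteq S_j$. By~\eqref{eq:rare} and the choice of
$\sigma_j$, Lemma~\ref{lem:sample} therefore applies with $\tau=1/a$. As $\tau m\le n$ and
$1+6\tau\le4$, it yields
\begin{align*}
	-\log t(H,A,\mu)&\le m\log(1/d)+6n\log(1/d)+980\,d^{-4}n+5n\\
	&\le m\log(1/d)+1100\,d^{-4}n\,.\qedhere
\end{align*}
\end{proof}

To deduce Theorem~\ref{thm:main}, choose $\zeta\in(0,1)$ so small that $\zeta e(H)$ is at
most half of the bound in Proposition~\ref{prop:main}, and take $\eps$ from
Lemma~\ref{lem:reduce}. Every sufficiently large $(\eps,d)$-dense graph $G$ then satisfies
\[
	t(H,G)\ge\tfrac12\,d^{e(H)}\exp\bigl(-1100\,d^{-4}v(H)\bigr)\ge c^{\,v(H)}d^{\,e(H)}\,,
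\]
as required. \hfill$\Box$

\section{The proof of Theorem~\ref{thm:stab}}\label{sec:stab}

Again we first treat matrices.

\begin{prop}\label{prop:stab}
For all $d,\gamma\in(0,1)$ there are $c_0,C_0>0$ with the following property. If $A$ is
$d$-dense and $\mu$ is a distribution with $\sum_{x,y}\mu(x)\mu(y)|A(x,y)-d|\ge\gamma$, then
every graph $H$ satisfies
\[
	t(H,A,\mu)\ge d^{e(H)}\exp\bigl(c_0\,e(H)-C_0\,v(H)\bigr)\,.
\]
\end{prop}

\begin{proof}
1. Write $n=v(H)$ and $m=e(H)$, and put
\[
	\tau=\frac{\gamma d^2}{200}\,,\qquad\xi=\Bigl(\frac{\tau d}{200}\Bigr)^2\,,\qquad
	c_0=\xi^2\,,\qquad C_0=1105\,d^{-4}+\log\frac1\xi\,.
\]
For $x\in\Omega$ let $T_x=\{y\colon A(x,y)\le d-\xi\}$. Suppose first that
$\mu(T_x)\ge\xi$ for some $x$. By Lemma~\ref{lem:inc}, the restriction of $A$ to $T_x$ is
$(d+\xi^2)$-dense. Applying Proposition~\ref{prop:main} to this restriction, we get
\[
	t(H,A,\mu)\ge\xi^n(d+\xi^2)^m\exp(-1100\,d^{-4}n)\,.
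\]
This suffices, because $d+\xi^2\le1$ implies $\log(d+\xi^2)\ge\log d+\xi^2$. So we may
assume that $\mu(T_x)<\xi$ for all $x$.

\medskip

2. Write $z^+=\max\{z,0\}$. Our assumption implies that
$\sum_y\mu(y)(d-A(x,y))^+\le2\xi$ for every $x$. Consequently the function
\[
	P(x)=\sum_y\mu(y)\bigl(A(x,y)-d\bigr)^+
\]
has mean at least $\gamma-2\xi\ge\gamma/2$ with respect to $\mu$. Since $P\le1$, the set
$Y_1=\{x\colon P(x)\ge\gamma/4\}$ has measure at least $\gamma/4$. From the inequality
\[
	L(x,y)-\log d\ge\bigl(A(x,y)-d\bigr)^+-\frac2d\bigl(d-A(x,y)\bigr)^+
\]
and $4\xi\le\tau$ we obtain, for all $x$,
\begin{equation}\label{eq:rows}
	L(x,\mu)\ge\log d+P(x)-\frac\tau d\,,\qquad\text{and hence}\qquad
	L(\mu,\mu)\ge\log d+\frac\gamma2-\frac\tau d\,.
\end{equation}

\medskip

3. Let $\beta=\max_x\mu(B(x))$. As $B(x)\subseteq T_x$, we have $\beta<\xi$. Let $H'$ be the
subgraph of $H$ induced by the vertices with $\beta\deg(v)>\tau$. Write $n'=v(H')$ and
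$m'=e(H')$, and note that $n'\le2m\beta/\tau$.

Consider any set $Y$ with $\mu(Y)>0$ on which $A$ is $q$-dense for some $q\ge d$. Suppose
that $P\ge w$ on $Y$, where $0\le w\le\gamma/4$. We claim that
\begin{equation}\label{eq:Y}
\begin{split}
	\log t(H,A,\mu)\ge{}&m\log d+m'\log\frac qd+(m-m')w\\
	&+n'\log\mu(Y)-\frac{7\tau m}d-1105\,d^{-4}n\,.
\end{split}
\end{equation}
To see this, fix points $x_v\in Y$ for $v\in V(H')$. Apply Lemma~\ref{lem:sample} to the
graph obtained from $H$ by deleting the edges of $H'$, with the vertices of $H'$ coming
first. For these vertices let $\mu_v=\nu_v$ be the point mass at $x_v$, and for all others
let $\mu_v=\nu_v=\mu$. The hypothesis of the lemma holds by the definition of $H'$.
By~\eqref{eq:rows} we have $\Lambda\le(m-m')(\log(1/d)-w+\tau/d)$, and $L\ge-1/d$ gives
$\Lambda\le m/d$. Therefore
\[
	(1+6\tau)\Lambda\le(m-m')\bigl(\log(1/d)-w\bigr)+\frac{7\tau m}d\,.
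\]
By Proposition~\ref{prop:main}, the total weight of the maps from $H'$ into $Y$ is at least
$\mu(Y)^{n'}q^{m'}\exp(-1100\,d^{-4}n)$. Multiplying the two estimates proves~\eqref{eq:Y}.

\medskip

4. If $m'\le m/2$, we use~\eqref{eq:Y} with $Y=Y_1$, $q=d$, and $w=\gamma/4$. Then
$n'\log\mu(Y)\ge n\log\xi$ and
\[
	(m-m')w-\frac{7\tau m}d\ge\Bigl(\frac18-\frac7{200}\Bigr)\gamma m\ge c_0m\,,
\]
and we are done.

If $m'>m/2$, then $\beta>0$, and we take a set $Y=B(x)$ of measure $\beta$. By
Lemma~\ref{lem:inc} we may use $q=d+d^2/4$ and $w=0$. Now $m'\log(q/d)\ge dm/10$, while
$\beta\log(1/\beta)\le\sqrt\beta\le\sqrt\xi$ gives
\[
	n'\log\frac1\beta\le\frac{2m\sqrt\xi}\tau=\frac{dm}{100}\,.
\]
Since $\bigl(\frac1{10}-\frac1{100}-\frac7{200}\bigr)d\ge c_0$, the desired inequality again
follows from~\eqref{eq:Y}.
\end{proof}

To deduce Theorem~\ref{thm:stab}, put $\eta=\min\{dc_0/4,\,c_0/(2C_0)\}$, and let
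$e(H)\ge v(H)/\eta$. The bound of Proposition~\ref{prop:stab} is then at least
$(d\exp(c_0/2))^{e(H)}$, which is strictly larger than $(d+\eta)^{e(H)}$. Choose
$\zeta\in(0,\gamma]$ such that $\zeta e(H)$ is less than the difference of these two
numbers, and take $\eps$ from Lemma~\ref{lem:reduce}. If a sufficiently large
$(\eps,d)$-dense graph $G$ is not $(\gamma,d)$-quasirandom, then part~(b) of that lemma
allows us to apply Proposition~\ref{prop:stab}, and part~(a) gives
$t(H,G)\ge(d+\eta)^{e(H)}$. \hfill$\Box$

\begin{rem}
For fixed $d$ and graphs $H$ of large average degree, Theorem~\ref{thm:stab} reduces
Conjecture~\ref{conj} to nearly quasirandom hosts. Our method does not decide that case,
since the use of Jensen's inequality loses a little for hosts arbitrarily close to the
random graph. We also do not know whether the constant $c$ in Theorem~\ref{thm:main} can be
taken to be a fixed power of $d$, as it can for bipartite graphs.
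\end{rem}

\end{document}
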